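\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algC}{\mathcal{C}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Relations between matrix $O(n)$-invariants via pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orthogonal group acts by conjugation on tuples of $n\times n$ matrices over an infinite field of characteristic different from two. In [Algebr.~Represent.~Theory 15 (2012), 855--882] Lopatin determined the relations between the standard generators of the algebra of invariants, building on Zubkov's theory of mixed representations of quivers. We give a short proof that does not use this theory. A single pfaffian turns a linear functional on formal invariants into a rational function of bilinear forms, and Lopatin's relations control the order of its pole. The same construction shows in a few lines that there are no free relations.
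\end{abstract}

\section{Introduction}\label{section_intro}

\subsection{Relations}

Throughout, $\FF$ is an infinite field whose characteristic is not two, and $n,d$ are positive integers. For $m>0$ let $R_m$ be the polynomial ring in the entries of generic $m\times m$ matrices $X_1,\ldots,X_d$. For a square matrix $X$ define $\si_t(X)$ by $\det(E+\la X)=\sum_{t\geq0}\la^t\si_t(X)$, where $E$ is the identity matrix. We keep the notation of~\cite{Lop}.
\begin{enumerate}
\item[$\bullet$] $\M$ is the set of non-empty words in the {\it letters} $1,\ldots,d,1^T,\ldots,d^T$, and $\M_{\FF}$ is its linear span. Both carry the involution $(a_1\cdots a_l)^T=a_l^T\cdots a_1^T$, where $a^{TT}=a$.

\item[$\bullet$] $\N\subset\M$ is the set of {\it primitive} words, i.e., of words that are not proper powers. We write $\al\sim\be$ if $\be$ or $\be^T$ is a rotation of $\al$.

\item[$\bullet$] $\N_{\si}$ is the polynomial ring in symbols $\si_t(\al)$, where $t>0$ and $\al$ runs over $\N/\!\sim$. It is graded by $\deg\si_t(\al)=t\deg\al$, and $\si_0(\al)=1$.

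\item[$\bullet$] $X_{k^T}=X_k^T$, and $\al\mapsto X_{\al}$ is extended to $\M_{\FF}$ multiplicatively and linearly.
\end{enumerate}
Let $K_m$ be the kernel of the homomorphism
$$\Psi_m:\N_{\si}\to R_m,\qquad \si_t(\al)\mapsto\si_t(X_{\al}).$$
The image of $\Psi_n$ is the algebra $R^{O(n)}$ of {\it matrix $O(n)$-invariants}, and $K_n$ is its ideal of {\it relations}. The {\it free} relations are the elements of $K_{\infty}=\bigcap_{m>0}K_m$. Our aim is a new proof of the main theorem of~\cite{Lop}. The elements $\si_{t,r}(\al,\be,\ga)\in\N_{\si}$ in it are recalled in Definition~\ref{def_si}.

\begin{theo}[Lopatin~\cite{Lop}]\label{theo_relations}
The ideal $K_n$ is generated by
\begin{enumerate}
\item[(a)] the elements $\si_{t,r}(\al,\be,\ga)$ with $t+2r>n$ and $\al,\be,\ga\in\M_{\FF}$;
\item[(b)] the free relations.
\end{enumerate}
\end{theo}

As a by-product we recover the fact that (b) can be omitted. This was Conjecture~1.2 of~\cite{Lop}.

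\begin{theo}[Lopatin~\cite{Lop_free}]\label{theo_free}
We have $K_{\infty}=0$.
\end{theo}

The proof of Theorem~\ref{theo_relations} rests on the expression
$$\pf\Bigl(B\otimes E+\sum_{k=1}^d\,(T_k\otimes X_k-T_k^T\otimes X_k^T)\Bigr)\Big/\pf(B\otimes E),$$
where $B=-B^T$ and $T_1,\ldots,T_d$ are auxiliary matrices of large even size. It is a power series in the $\si_t(X_{\al})$ whose form does not depend on the size of the $X_k$. We apply to this series a linear functional $\varphi$ that kills the ideal generated by (a) and (b). A Schur complement shows that the resulting function of $B$ and the $T_k$ has a pole of order at most $n$ along $\pf(B)=0$. Clearing the pole gives a semi-invariant of weight $n$. Such semi-invariants are spanned by the numerators above, with $X_k$ specialized to $n\times n$ matrices. Hence $\varphi$ is a combination of evaluations at $n\times n$ matrices, and so it kills $K_n$.

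\subsection{The known results on relations}

In characteristic zero the relations were found by Procesi~\cite{Procesi} for $GL(n)$, $O(n)$ and $Sp(n)$, and by Razmyslov~\cite{Razmyslov} for $GL(n)$. In arbitrary characteristic the generators for $GL(n)$ are due to Donkin~\cite{Donkin} and the relations to Zubkov~\cite{Zub96}; the book~\cite{DP} gives an account of both. Zubkov~\cite{Zub99} also showed that the image of $\Psi_n$ contains every $O(n)$-invariant polynomial, a fact we shall not need.

The only earlier proof of Theorem~\ref{theo_relations} known to us is that of~\cite{Lop}; the later papers~\cite{Lop_free} and~\cite{Lop_forms} quote the theorem and refine it. That proof starts from two results of~\cite{ZubII}: the description of relations for mixed representations of quivers, and a procedure that transfers them to $O(n)$. Carrying out the procedure takes the decomposition formula of~\cite{Lop_bplp}, a comparison of two definitions of $\si_{t,r}$, a calculus of linearizations of $\si_{t,r}$, and a computation of correction terms. Theorem~\ref{theo_free} is obtained in~\cite{Lop_free} by a reduction to the multilinear case through derivations and $p$-th powers.

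None of these results is used below. Apart from elementary algebra, we use Amitsur's formula, which is already needed to state Theorem~\ref{theo_relations}, and four textbook facts on representations of the general linear group, listed in Section~\ref{section_semi}. These facts belong to the theory of good filtrations, on which~\cite{ZubII} also depends. Here they are applied once, to extend one homomorphism.

\subsection{Historical remarks on the method}

The function $\si_{t,r}$ is due to Zubkov~\cite{ZubII}, and its multilinear version to Procesi~\cite{Procesi}. Its connection with pfaffians was found in~\cite{LZ}, \cite{Lop_bplp} and~\cite{Lop}. Lemma~\ref{lemma_si} is a generating function form of that connection.

Lemma~\ref{lemma_semi} is a variant of the description of semi-invariants of mixed representations by Lopatin and Zubkov~\cite{LZ}; see also~\cite{Sam}. It is the pfaffian counterpart of the theorem of~\cite{DW}, \cite{DZ} and~\cite{SvdB} on determinantal semi-invariants. We prove it in full, by the method of exterior powers and good filtrations that goes back to Donkin and Zubkov. Reading one determinant as a function of either of two representations is familiar from the reciprocity of Derksen and Weyman~\cite{DW}. For multilinear words, cycles of matrix units as in Lemma~\ref{lemma_cycle} appear in Section~6 of~\cite{Lop}.

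The step that we have not found in the literature is the deduction of the relations from a statement on semi-invariants, by means of the pole estimate of Lemma~\ref{lemma_pole}.

\subsection{The structure of the paper}

Section~\ref{section_notations} fixes notation. In Section~\ref{section_definition} we recall $\si_{t,r}$ and show that the elements (a) are relations. Section~\ref{section_Omega} introduces the power series described above and proves its two main properties. Section~\ref{section_semi} treats semi-invariants. Theorems~\ref{theo_relations} and~\ref{theo_free} are proved in Sections~\ref{section_proof} and~\ref{section_free}.

\section{Notations}\label{section_notations}

We work in the graded algebra
$$\algA=\N_{\si}/K_{\infty}=\bigoplus_{s\geq0}\algA_s$$
and in its completion $\widehat{\algA}=\prod_s\algA_s$. Each $\algA_s$ has finite dimension. The map $\Psi_m$ induces a map from $\widehat{\algA}$ to the ring of power series in the entries of $X_1,\ldots,X_d$. For $f\in\algA$ and a $d$-tuple $A$ of $m\times m$ matrices over $\FF$, we write $f(A)$ for the value of $\Psi_m(f)$ at $A$.

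Two observations will be used without comment. Both remain true modulo terms of degree greater than a given $s$.
\begin{enumerate}
\item[$\bullet$] An equality holds in $\widehat{\algA}$ as soon as it holds after applying every $\Psi_m$.
\item[$\bullet$] Since $2$ is invertible, a series with constant term $1$ has a unique square root with constant term $1$. It is given by the binomial series.
\end{enumerate}

A {\it cycle} is a word up to rotation. If a square matrix $A_a$ is given for each letter $a$, then $A_{a_1\cdots a_l}=A_{a_1}\cdots A_{a_l}$. The matrix units are $e_{ij}$, the sign $\oplus$ denotes a block diagonal sum, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Kronecker product $T\otimes X$ is the block matrix $(T_{pq}X)$; its entry in position $((p,i),(q,j))$ is $T_{pq}X_{ij}$.

The pfaffian of a skew-symmetric matrix $B$ of even size is a signed sum of products of entries, one product for each perfect matching of the indices. It satisfies $\pf(B)^2=\det(B)$ and $\pf(g^TBg)=\det(g)\pf(B)$. In particular, reordering the indices changes only its sign.

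\section{The definition of $\si_{t,r}$}\label{section_definition}

Let $A_1,\ldots,A_p$ be square matrices whose entries are power series without constant term. Amitsur's formula~\cite{Amitsur}, summed over all degrees, reads
\begin{equation}\label{eq_Amitsur}
\det(E-A_1-\cdots-A_p)=\prod_{\ga}\det(E-A_{\ga}),
\end{equation}
where $\ga$ runs over the primitive cycles in the letters $1,\ldots,p$.

For $\al=\sum c_i\al_i\in\M_{\FF}$ with $\al_i\in\M$, the element $\si_t(\al)\in\N_{\si}$ is defined as follows. Expand $\si_t$ of the sum by~\eqref{eq_Amitsur} and take out the scalars. Then replace each $\si_j(\be^l)$, $\be\in\N$, by its universal expression as an integer polynomial in $\si_1(\be),\si_2(\be),\ldots$ We need only two evident consequences: $\Psi_m(\si_t(\al))=\si_t(X_{\al})$ for all $m$, and $\si_t(\al)$ is an integer polynomial in the $c_i$ and the generators of $\N_{\si}$.

Let $\Q$ be the quiver with vertices $1,2$ and six arrows, whose heads $a'$ and tails $a''$ are as follows:
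$$\begin{array}{c|cccc}
a& x& y,\ y^T& z,\ z^T& x^T\\ \hline
(a',a'')&(1,1)&(1,2)&(2,1)&(2,2)
\end{array}$$
A word $a_1\cdots a_l$ is a {\it path} if $a_i''=a_{i+1}'$ for $i<l$. The path is {\it closed} if also $a_l''=a_1'$. Let $\deg_a\delta$ be the number of occurrences of the arrow $a$ in a path $\delta$, and put
$$\mdeg\delta=(\deg_x\delta+\deg_{x^T}\delta,\ \deg_y\delta+\deg_{y^T}\delta,\ \deg_z\delta+\deg_{z^T}\delta).$$
For a closed path the last two coordinates are equal.

\begin{defin}[\cite{Lop}, Section~3]\label{def_si}
Let $\delta$ run over representatives of the $\sim$-classes of primitive closed paths in $\Q$. For $t,r\geq0$ set
$$\si_{t,r}(x,y,z)=(-1)^t\sum\ \prod_{\delta}(-1)^{j_{\delta}(\deg_y\delta+\deg_z\delta+1)}\,\si_{j_{\delta}}(\delta),$$
the sum being over all families of integers $j_{\delta}\geq0$ with $\sum j_{\delta}\mdeg\delta=(t,r,r)$. Elements of $\M_{\FF}$, or square matrices, may be substituted for $x,y,z$.
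\end{defin}

\begin{lemma}\label{lemma_si}
For generic $m\times m$ matrices $X,Y,Z$ we have the equality of power series
\begin{equation}\label{eq_si}
\Bigl(\sum_{t,r\geq0}\si_{t,r}(X,Y,Z)\Bigr)^2=
\det\begin{pmatrix}Y-Y^T&E+X\\-E-X^T&Z^T-Z\end{pmatrix}.
\end{equation}
Moreover, $\si_{t,r}(X,Y,Z)=0$ for $t+2r>m$.
\end{lemma}
\begin{proof}
Put $\eps(y^T)=\eps(z^T)=1$, put $\eps(a)=-1$ for the other four arrows, and extend $\eps$ multiplicatively. Write $X_{\delta}$ for the value of a path $\delta$ at $X,Y,Z$. By Definition~\ref{def_si},
\begin{equation}\label{eq_product}
\sum_{t,r}\si_{t,r}(X,Y,Z)=\prod_{\delta}\det(E-\eps(\delta)X_{\delta}),
\end{equation}
with one factor for each $\sim$-class. Negating the second block row and exchanging the block columns turns the determinant in~\eqref{eq_si} into
$$\det\begin{pmatrix}E+X&Y-Y^T\\Z-Z^T&E+X^T\end{pmatrix}
=\det\Bigl(E-\sum_a\eps(a)\,e_{a'a''}\otimes X_a\Bigr).$$
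Apply~\eqref{eq_Amitsur}. A word that is not a closed path gives a nilpotent matrix and contributes $1$. So we get the product in~\eqref{eq_product}, but now with one factor for each primitive closed path up to rotation.

The paths $\delta$ and $\delta^T$ give equal factors, since $\delta$ has an even number of arrows that are not loops. Thus~\eqref{eq_si} follows once we know that $\delta^T$ is never a rotation of $\delta$. If $\delta=\delta_1\delta_2$ and $\delta^T=\delta_2\delta_1$, then $\delta_1^T=\delta_1$ and $\delta_2^T=\delta_2$. A non-empty path equal to its transpose has in its middle either an arrow $a=a^T$ or a subpath $aa^T$, and $\Q$ has neither.

By~\eqref{eq_si}, the sum of all $\si_{t,r}(X,Y,Z)$ is, up to sign, the pfaffian of a $2m\times2m$ matrix with entries of degree at most one. So it has degree at most $m$. Its component of multidegree $(t,r,r)$ is $\si_{t,r}(X,Y,Z)$, which proves the last claim.
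\end{proof}

Let $I$ be the ideal of $\algA$ generated by the elements (a) of Theorem~\ref{theo_relations}.

\begin{remark}\label{remark_I}
Multiplying all letters by $c\in\FF$ multiplies $\algA_s$ by $c^s$ and maps the set of elements (a) into itself. Since $\FF$ is infinite, $I$ is homogeneous.

The elements (a) are the values of polynomial maps in the coefficients of $\al,\be,\ga$. Over an infinite field the values of a polynomial map have the same span as its coefficients. Hence the ideal they generate is compatible with extension of the field. So are the $K_m$, and so is $K_{\infty}$, which in each degree is a finite intersection. Therefore {\it we assume from now on that $\FF$ is algebraically closed}.
\end{remark}

\section{The universal pfaffian and its properties}\label{section_Omega}

Let $w$ be even. A {\it pair of size $w$} consists of a skew-symmetric $w\times w$ matrix $B$ and a tuple $T=(T_1,\ldots,T_d)$ of $w\times w$ matrices, all over $\FF$. It is {\it non-degenerate} if $B$ is invertible. We set $T_{k^T}=-T_k^T$, so that
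$$S(B,T;X)=B\otimes E+\sum_a T_a\otimes X_a$$
is skew-symmetric. Here and below $a$ runs over the $2d$ letters of $\M$.

For $\al\in\N$ and $\la\in\FF$ put
$$\chi_{\al}(\la)=\sum_{t\geq0}(-\la)^t\si_t(\al)\in\widehat{\algA},$$
so that $\Psi_m(\chi_{\al}(\la))=\det(E-\la X_{\al})$. Let $U_a$ be square matrices over $\FF$ of the same size. Applying~\eqref{eq_Amitsur} and putting each $U_{\al}$ in triangular form, we obtain
\begin{equation}\label{eq_Kronecker}
\det\Bigl(E-\sum_aU_a\otimes X_a\Bigr)=\Psi_m\Bigl(\prod_{\al}\prod_{\la}\chi_{\al}(\la)\Bigr),
\end{equation}
where $\al$ runs over the primitive cycles and $\la$ over the eigenvalues of $U_{\al}$, counted with multiplicity.

\begin{defin}\label{def_Omega}
For a non-degenerate pair $(B,T)$ take $U_a=-B^{-1}T_a$. The {\it universal pfaffian}
$$\Omega(B,T)=\sum_{s\geq0}\Omega_s(B,T),\qquad\Omega_s(B,T)\in\algA_s,$$
is the square root with constant term $1$ of the double product in~\eqref{eq_Kronecker}.
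\end{defin}

For every $m$ we have
\begin{equation}\label{eq_Omega}
\Psi_m(\Omega(B,T))=\pf S(B,T;X)\big/\pf(B\otimes E),
\end{equation}
since both sides have constant term $1$ and, by~\eqref{eq_Kronecker}, the same square. The homogeneous components of $\prod_{\la}\chi_{\al}(\la)$ are symmetric polynomials in the eigenvalues of $U_{\al}$. Hence $\Omega_s$ is a homogeneous polynomial of degree $s$ in the entries of the $B^{-1}T_a$, with coefficients in $\algA_s$. The definition also gives, for $g\in GL(w)$,
\begin{equation}\label{eq_rules}
\Omega(g^TBg,g^TTg)=\Omega(B,T),\qquad
\Omega(B\oplus B',T\oplus T')=\Omega(B,T)\,\Omega(B',T').
\end{equation}

\begin{lemma}\label{lemma_cycle}
Let $\al\in\N$ and $\la\in\FF$. There are matrices $C_a$ of size $\deg\al$ with the following property for every $\be\in\N$. If $\be$ is a rotation of $\al$, then $C_{\be}$ has eigenvalues $\la,0,\ldots,0$; otherwise $C_{\be}$ is nilpotent.
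\end{lemma}
\begin{proof}
Write $\al=a_1\cdots a_l$ with indices modulo $l$. Put $C_a=\sum_{i:\,a_i=a}c_ie_{i,i+1}$, where $c_1=\la$ and the other $c_i$ are $1$. The entry $(i,j)$ of $C_{\be}$ can be non-zero only if $\be$ can be read around the cycle $\al$ starting at position $i$, and $j=i+\deg\be$. So $C_{\be}$ is nilpotent unless a power of $\be$ equals a power of a rotation of $\al$. As both words are primitive, $\be$ is then this rotation. The $l$ rotations of a primitive word are distinct, so $C_{\be}=\la e_{ii}$ for the rotation $\be$ that starts at $i$.
\end{proof}

\begin{lemma}\label{lemma_span}
If $w\geq2s>0$, then $\algA_s$ is spanned by the elements $\Omega_s(B,T)$, where $(B,T)$ runs over the non-degenerate pairs of size $w$.
\end{lemma}
\begin{proof}
With $C_a$ as in Lemma~\ref{lemma_cycle}, take
$$B=\begin{pmatrix}0&E\\-E&0\end{pmatrix},\qquad
T_a=\begin{pmatrix}0&-C_a\\(C_{a^T})^T&0\end{pmatrix}.$$
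This agrees with the rule $T_{a^T}=-T_a^T$. We have $S(B,T;X)=\left(\begin{smallmatrix}0&P\\-P^T&0\end{smallmatrix}\right)$ with $P=E-\sum C_a\otimes X_a$, and $\det P=\Psi_m(\chi_{\al}(\la))$ by~\eqref{eq_Kronecker}. Thus this pair of size $2\deg\al$ has $\Omega(B,T)=\chi_{\al}(\la)$.

Consider a monomial $\si_{t_1}(\al_1)\cdots\si_{t_p}(\al_p)$ of degree $s$ with all $t_i>0$. Then $2\sum\deg\al_i\leq w$. Take the direct sum of $p$ pairs as above and add copies of $(J,0)$ to reach size $w$. By~\eqref{eq_rules}, the span in question contains the degree $s$ component of $\chi_{\al_1}(\la_1)\cdots\chi_{\al_p}(\la_p)$ for all $\la_i\in\FF$. So it contains the coefficient of $\la_1^{t_1}\cdots\la_p^{t_p}$, which is our monomial up to sign.
\end{proof}

A polynomial function $f$ on the space of all pairs of size $w$ is a {\it semi-invariant of weight $n$} if $f(g^TBg,g^TTg)=\det(g)^nf(B,T)$ for all $g\in GL(w)$. The next lemma is the key step.

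\begin{lemma}\label{lemma_pole}
Let $w\geq4$, and let $\varphi:\algA_s\to\FF$ be a linear functional that vanishes on $I\cap\algA_s$. Then
$$f(B,T)=\pf(B)^n\,\varphi(\Omega_s(B,T))$$
extends to a polynomial function on all pairs of size $w$, and it is a semi-invariant of weight $n$.
\end{lemma}
\begin{proof}
{\bf 1.} First let $B=uJ\oplus B'$, where $u\in\FF\setminus\{0\}$ varies, while $T$ and the invertible skew-symmetric matrix $B'$ are fixed. Regard $L=B+\sum_aT_a\,a$ as a $w\times w$ matrix over the ring of non-commutative power series in the letters. Let $*$ denote transposition of a matrix combined with the involution on its entries. Then $L^*=-L$, so
$$L=\begin{pmatrix}uJ+L_1&L_2\\-L_2^*&L_3\end{pmatrix}.$$
The blocks $L_i$ do not depend on $u$. The blocks $L_1,L_2$ have no constant term, and $L_3$ is invertible because its constant term is $B'$. The Schur complement of $L_3$ is $uJ+Q$, where $Q=L_1+L_2L_3^{-1}L_2^*$. The $2\times2$ matrix $Q$ has no constant term and satisfies $Q^*=-Q$. Since $2$ is invertible, there are $\al,\be,\ga\in\M_{\FF}$, independent of $u$, with
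$$Q\equiv\begin{pmatrix}\be-\be^T&\al\\-\al^T&\ga^T-\ga\end{pmatrix}.$$
Here $\equiv$ means equality modulo terms of degree greater than $s$.

Let $T'$ consist of the lower right $(w-2)\times(w-2)$ blocks of the $T_k$. The substitution $a\to X_a$ turns $L$ into $S(B,T;X)$, $L_3$ into $S(B',T';X)$, and $Q$ into a matrix $Q(X)$. Therefore
$$\frac{\det S(B,T;X)}{\det(B\otimes E)}=
\frac{\det S(B',T';X)}{\det(B'\otimes E)}\,\det\bigl(J\otimes E+u^{-1}Q(X)\bigr).$$
Apply~\eqref{eq_si} to $u^{-1}X_{\al}$, $u^{-1}X_{\be}$, $u^{-1}X_{\ga}$ and take square roots. As this holds for matrices $X_k$ of every size, \eqref{eq_Omega} gives
\begin{equation}\label{eq_key}
\Omega(uJ\oplus B',T)\equiv\Omega(B',T')\sum_{t+2r\leq s}u^{-(t+2r)}\,\si_{t,r}(\al,\be,\ga).
\end{equation}
The ideal $I$ is homogeneous, so $\varphi$ kills the degree $s$ components of the terms with $t+2r>n$. Since $\pf(B)=u\pf(B')$, it follows that $f(uJ\oplus B',T)$ is a polynomial in $u$.

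\smallskip
{\bf 2.} Write $f=h/\pf(B)^e$ with a polynomial $h$ and the least possible $e\geq0$. By~\eqref{eq_rules}, $h$ is a semi-invariant of weight $n+e$. Suppose that $e>0$. By part~1, $h(0\oplus B',T)=0$ for all invertible skew-symmetric $B'$, and hence for all skew-symmetric $B'$. Every singular skew-symmetric $w\times w$ matrix has the form $g^T(0\oplus B')g$ with $g\in GL(w)$. So $h$ vanishes wherever $\pf(B)$ does. The pfaffian has degree at most one in each variable, so it has no repeated factors. By the Nullstellensatz it divides $h$, contrary to the choice of $e$.
\end{proof}

\section{Semi-invariants of bilinear forms}\label{section_semi}

Let $G=GL(V)$, where $V$ is a finite-dimensional space with an ordered basis. Let $\nabla(\mu)$ and $\Delta(\mu)$ be the induced module and the Weyl module of highest weight $\mu$. The exterior powers of $V$ are Weyl modules. A filtration with all factors of the form $\nabla(\mu)$ is called {\it good}, and one with all factors of the form $\Delta(\mu)$ is a {\it Weyl} filtration. We use the following standard facts on finite-dimensional rational $G$-modules.
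\begin{enumerate}
\item[(G1)] A tensor product of modules with good filtrations has a good filtration. Dually, the same holds for Weyl filtrations \cite[II.4.21]{Jantzen}.

\item[(G2)] Each symmetric power $S^k(V\otimes V)$ has a filtration with factors of the form $\nabla(\mu)\otimes\nabla(\mu)$ (the Cauchy filtration, \cite[Theorem~III.1.4]{ABW}).

\item[(G3)] $\Ext^1_G(H,H')=0$ if $H$ has a Weyl filtration and $H'$ has a good filtration \cite[II.4.13]{Jantzen}.

\item[(G4)] If a vector $f$ of weight $\mu$ spans a line stable under the upper triangular matrices, then some homomorphism from $\Delta(\mu)$ sends a highest weight vector to $f$ \cite[II.2.13]{Jantzen}.
\end{enumerate}

\begin{lemma}\label{lemma_semi}
Every semi-invariant $f(B,T)$ of weight $n$ is a linear combination of functions $\pf S(B,T;A)$, where $A$ runs over $d$-tuples of $n\times n$ matrices over $\FF$.
\end{lemma}
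\begin{proof}
Let $f\neq0$. Putting $B=(T_0-T_0^T)/2$, we regard $f$ as a polynomial in arbitrary $w\times w$ matrices $T_0,\ldots,T_d$.

\smallskip
{\bf 1.} {\it Polarization.} Let $V$ have the basis $v_{p,i}$, where $1\leq p\leq w$ and $1\leq i\leq n$, with $v_{1,1},\ldots,v_{w,1}$ listed first. Let $Z_0,\ldots,Z_d$ be generic $wn\times wn$ matrices with entries $z_{(p,i),(q,j)}(k)$, and let $\algC$ be the polynomial ring in these entries. Any endomorphism $g$ of $V$ acts on $\algC$ by $Z_k\to g^TZ_kg$. Then $\algC\simeq S(V\otimes V)^{\otimes(d+1)}$, so its homogeneous components have good filtrations by (G1) and (G2).

Identify $T_k$ with the upper left $w\times w$ corner of $Z_k$. Then $f$ is an element of $\algC$, homogeneous of degree $wn/2$. An upper triangular $g\in G$ with corner $g_1$ multiplies $f$ by $\det(g_1)^n$. Thus (G4) applies to $f$ with $\mu=(n,\ldots,n,0,\ldots,0)$, where $n$ occurs $w$ times.

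Put $\omega_i=v_{1,i}\wedge\cdots\wedge v_{w,i}$. The module $H=(\wedge^wV)^{\otimes n}$ has a Weyl filtration $(H_l)$ by (G1). Its highest weight is $\mu$, and this weight space is spanned by $\omega_1^{\otimes n}$. Hence some factor $H_l/H_{l-1}$ is $\Delta(\mu)$, with the class of $\omega_1^{\otimes n}$ as a highest weight vector. By (G4) there is a homomorphism $H_l\to\algC$ sending $\omega_1^{\otimes n}$ to $f$. By (G3), applied to $H/H_l$, it extends to a homomorphism $\theta:H\to\algC$. Set
$$F=\theta(\omega_1\otimes\cdots\otimes\omega_n).$$
The actions on $H$ and $\algC$ are polynomial in $g$, so $\theta$ commutes with singular endomorphisms as well. For the endomorphism $\pi:v_{p,i}\mapsto v_{p,1}$ this gives $\pi F=f$.

\smallskip
{\bf 2.} {\it The multilinear case.} The element $F$ has weight $(1,\ldots,1)$. So it is a combination of {\it multilinear} monomials, those in which each index $(p,i)$ occurs exactly once. Let $\Gamma\simeq(S_w)^n$ be the group of permutations of the indices $(p,i)$ that preserve $i$. It acts by the sign character on $\omega_1\otimes\cdots\otimes\omega_n$, and hence on $F$.

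Let $Y_k=(y_{ij}(k))$, $0\leq k\leq d$, be generic $n\times n$ matrices. For a multilinear monomial $M$, let $\overline{M}$ be its image under $z_{(p,i),(q,j)}(k)\to y_{ij}(k)$. Then $M$ and $M'$ lie in the same $\Gamma$-orbit if and only if $\overline{M}=\overline{M'}$. Indeed, a bijection between their factors that preserves the images defines an element of $\Gamma$ taking $M$ to $M'$.

Let $W$ be the matrix with entries $W_{(p,i),(q,j)}=\sum_ky_{ij}(k)\,z_{(p,i),(q,j)}(k)$. Expansion over perfect matchings gives
$$\pf(W-W^T)=\sum_M\pm\,\overline{M}\,M,$$
where each multilinear $M$ occurs once. The group $\Gamma$ permutes the rows and columns of $W$ simultaneously, so it acts on this pfaffian by the sign character. Thus the coefficient of $\overline{M}$ is a signed sum over the orbit of $M$ on which $\Gamma$ acts by the sign character. A sign-equivariant combination of monomials is determined by its coefficients at one monomial from each orbit. Hence $F$ is a linear combination of the coefficients of $\pf(W-W^T)$, viewed as a polynomial in the $y_{ij}(k)$.

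\smallskip
{\bf 3.} {\it Restitution.} The map $\pi$ takes $F$ to $f$ and $W$ to $\sum_kT_k\otimes Y_k$. Now set $T_0=B$. We find that $f(B,T)$ is a linear combination of the coefficients of
\begin{equation}\label{eq_pf}
\pf\Bigl(B\otimes(Y_0+Y_0^T)+\sum_{k=1}^d(T_k\otimes Y_k-T_k^T\otimes Y_k^T)\Bigr).
\end{equation}
These coefficients have the same span as the values of~\eqref{eq_pf} on any Zariski dense set of tuples $(Y_0,\ldots,Y_d)$. Take the tuples with $Y_0+Y_0^T$ invertible. For such a tuple write $Y_0+Y_0^T=g^Tg$ and $Y_k=g^TA_kg$ for $k\geq1$, where $g\in GL(n)$. Then~\eqref{eq_pf} equals $\det(g)^w\pf S(B,T;A)$.
\end{proof}

\section{Proof of Theorem~\ref{theo_relations}}\label{section_proof}

We must show that $I=K_n/K_{\infty}$. Lemma~\ref{lemma_si} gives $I\subset K_n/K_{\infty}$. Both ideals are homogeneous and are zero in degree $0$. So it suffices to prove, for $s>0$, that a linear functional $\varphi$ on $\algA_s$ that vanishes on $I\cap\algA_s$ also vanishes on the kernel of $\Psi_n$ in $\algA_s$.

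Let $w=2s+2$. By Lemmas~\ref{lemma_pole} and~\ref{lemma_semi}, there are finitely many scalars $c_i$ and tuples $A^{(i)}$ of $n\times n$ matrices such that
$$\pf(B)^n\,\varphi(\Omega_s(B,T))=\sum_ic_i\,\pf S(B,T;A^{(i)})$$
for all non-degenerate pairs of size $w$. Divide by $\pf(B\otimes E)=\pm\pf(B)^n$, absorb the constant sign in the $c_i$, and compare the components of degree $s$ in $T$. By~\eqref{eq_Omega}, the equality
$$\varphi(h)=\sum_ic_i\,h(A^{(i)})$$
holds for every $h=\Omega_s(B,T)$. By Lemma~\ref{lemma_span} it holds for every $h\in\algA_s$. Its right hand side is zero when $\Psi_n(h)=0$. \qed

\section{Free relations}\label{section_free}

\begin{proof}[Proof of Theorem~\ref{theo_free}]
It suffices to show that finitely many generators $\si_t(\al)$ of $\N_{\si}$ can be given arbitrary values simultaneously, at a suitable tuple of matrices.

Take $C_a$ from Lemma~\ref{lemma_cycle} and put $A_a=C_a\oplus(C_{a^T})^T$. Then $A_{a^T}$ is the adjoint of $A_a$ for the symmetric form $\left(\begin{smallmatrix}0&E\\E&0\end{smallmatrix}\right)$. In an orthonormal basis it is therefore the transpose of $A_a$. For $\be\in\N$ we have $A_{\be}=C_{\be}\oplus(C_{\be^T})^T$, so
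$$\det(E+uA_{\be})=\begin{cases}(1+\la u)^{e(\al)}&\text{if }\be\sim\al,\\1&\text{otherwise.}\end{cases}$$
Here $u$ is a variable, $e(\al)=2$ if $\al^T$ is a rotation of $\al$, and $e(\al)=1$ if not.

Now take finitely many inequivalent $\al\in\N$ and arbitrary polynomials $p_{\al}(u)$ with constant term $1$. Each $p_{\al}$ is a product of factors $1+\la u$. So a direct sum of the above tuples satisfies $\det(E+uA_{\al})=p_{\al}(u)^{e(\al)}$ for all these $\al$. Every power series with constant term $1$ is a square of such a series. Hence any finite number of non-constant coefficients of $p_{\al}^{e(\al)}$ can be prescribed, as required.
\end{proof}

\end{document}
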